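# Recovering the ΛCDM perturbations in the relaxation mechanism for a large cosmological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** A large cosmological constant (CC) can be relaxed without fine-tuning in the ΛXCDM framework. Bauer found that the linear perturbations of one such model resemble those of ΛCDM in the pure radiation, matter and de Sitter eras. We determine how far this agreement can go. In that model it breaks down below a Jeans length, which today is of the order of the Hubble radius. We construct a new local relaxation function with an exact ΛCDM background and a free parameter $\lambda$. Its linear perturbations, including baryons, photons and neutrinos, differ from those of ΛCDM by $\mathcal O(\lambda^{-2})$, uniformly in the wavenumber and through the transitions between the eras. We prove that the difference cannot vanish in any regular local theory which screens vacuum energy and couples to visible matter only through the metric. A variant involving the baryon velocity agrees with ΛCDM to all orders.

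## 1 Introduction

Zero-point fluctuations and phase transitions should produce a vacuum energy density $\rho_\Lambda^i$ vastly larger than the observed one [1]. A relaxation mechanism has to cancel this energy whatever its precise value. It must also preserve the expansion history and the perturbations seen in the microwave background and in galaxy surveys.

Bauer, Solà and Štefančić [2], building on Ref. [3], proposed such a mechanism in the ΛXCDM framework [4], where a varying CC exchanges energy with dark matter. Bauer [5] analysed its linear perturbations and found a behaviour close to ΛCDM. That analysis treats each era at a fixed deceleration parameter, omits baryons and free streaming, and leaves the transitions open. Modified gravity versions were later compared with data on the expansion history [6].

Other self-tuning models [7–9] struggle to screen the vacuum without also screening matter, and a recent compensation model leaves the matter era open [10]. The scalar-tensor model of Ref. [11] reduces to General Relativity on its attractor, but there the vacuum gravitates with the same effective Newton constant as matter. The gravitational aether [12] removes the vacuum energy locally, at the price of different Newton constants for radiation and dust. Unimodular gravity [13] and sequestering [14, 15] keep the standard perturbations, with a residual CC that is an integration constant or is fixed by global constraints. To our knowledge, no local law that determines the residual CC and screens its changes has been shown to reproduce the Einstein–Boltzmann perturbations of ΛCDM.

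In this work we obtain four results.

1. The growth of structure found in Ref. [5] holds only above a Jeans length. The cause is common to relaxation functions built from the undifferentiated curvature.
2. A new function of the metric and the dark matter variables gives the ΛCDM background exactly. It gives the ΛCDM linear perturbations to any prescribed accuracy, on all scales and on any finite time interval.
3. Exact agreement is incompatible with screening for a wide class of metric theories. Unlike the obstructions in Refs. [1, 16], this one concerns expanding backgrounds with matter and assumes neither an action nor unitarity.
4. If the function may involve the baryon four-velocity, the agreement is exact to all orders.

We define the model in Sec. 2 and solve its background in Sec. 3. The perturbations are treated in Sec. 4, and Sec. 5 contains our conclusions.

## 2 Relaxation mechanism

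We set $8\pi G=1$, use the signature $(+,-,-,-)$ and consider a spatially flat universe. The Einstein equations are sourced by conserved visible matter and by the dark tensor $\rho_Xu^au^b+\rho_\Lambda g^{ab}$. Conservation of the latter gives

$$\nabla_a(\rho_Xu^a)=-u^a\nabla_a\rho_\Lambda,\qquad \rho_XA^a=-(g^{ab}-u^au^b)\nabla_b\rho_\Lambda, \tag{1}$$

where $A^a=u^b\nabla_bu^a$ is the acceleration of the dark matter X. As in Refs. [2, 5], the vacuum energy obeys

$$\rho_\Lambda=\rho_\Lambda^i+\frac{\beta}{f}, \tag{2}$$

with a constant $\beta$ and a scalar $f$ that does not contain $\rho_\Lambda^i$. The original choice is a function of the Riemann tensor. In terms of the Hubble rate $H$ and the deceleration parameter $q$, its background value is

$$f_{\rm old}=4H^2\frac{(\frac12-q)(2-q)}{1-q}+72yH^6(1-q)(1+q^2). \tag{3}$$

The term with the constant $y$ matters at early times.

We replace it by

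$$f=\frac{\nabla_a\big[(R+(3-\mu)\rho_X)\,u^a\big]}{3H_u}-\frac{4\lambda^2}{H_u^2}\,\nabla_a(\rho_XA^a),\qquad H_u:=\tfrac13\nabla_au^a . \tag{4}$$

Here $R$ is the Ricci scalar, and $0\le\mu\le2$ and $\lambda>0$ are dimensionless constants. No visible field appears in $f$.

To see how this works, let $\tau$ be the trace of the visible energy-momentum tensor. The Einstein equations give $R=\rho_X+4\rho_\Lambda+\tau$, and with Eq. (1) we find

$$f=4\rho_\Lambda+\frac{\mu\,u^a\nabla_a\rho_\Lambda+\nabla_a(\tau u^a)}{3H_u}-\frac{4\lambda^2}{H_u^2}\nabla_a(\rho_XA^a). \tag{5}$$

Radiation does not contribute to $\tau$. Comoving dust does, but it drops out of the divergence because it is conserved. A vacuum energy is not diluted, so it survives, whether it is counted in $\rho_\Lambda$ or in $\tau$.

By Eq. (1), the last term contains the Laplacian of $\rho_\Lambda$ in the X rest frame. It smooths $\rho_\Lambda$ over $\lambda$ Hubble lengths. For large $\lambda$ the dark matter becomes geodesic, as in the interacting vacuum models of Ref. [17]. The smoothing has no finite propagation speed, a feature familiar from the cuscuton [18].

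Except in Sec. 3.2, visible matter consists of pressureless baryons with conserved rest mass, photons and massless neutrinos. Thus $\tau=\rho_b$.

## 3 Background evolution

### 3.1 Radiation, matter and de Sitter eras

On the background, $A^a=0$ and $\nabla_a(\rho_bu^a)=0$. We take $\beta\rho_\Lambda^i<0$ and $|\beta|\ll(\rho_\Lambda^i)^2$. Let $\rho_*$ be the small root of $4\rho_*(\rho_*-\rho_\Lambda^i)=\beta$, so that

$$\rho_*\simeq-\frac{\beta}{4\rho_\Lambda^i}>0,\qquad \epsilon:=\frac{\rho_*}{\rho_*-\rho_\Lambda^i},\qquad \frac{d\rho_*}{d\rho_\Lambda^i}=\frac{\epsilon}{1+\epsilon}. \tag{6}$$

In practice $|\epsilon|\lesssim10^{-55}$, although we will only need $|\epsilon|\le\frac16$. As in Ref. [2], no large numbers are subtracted by hand: a small relative change of $\beta$ or $\rho_\Lambda^i$ changes $\rho_*$ by a similar relative amount.

Eqs. (2) and (5) reduce to

$$\frac\mu3\,\frac{d\rho_\Lambda}{d\ln a}=-4(\rho_\Lambda-\rho_*)\left(1+\frac{\rho_*}{\rho_\Lambda-\rho_\Lambda^i}\right). \tag{7}$$

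For $\mu=0$ the relaxed branch is $\rho_\Lambda=\rho_*$. We discard the other branch, on which $\rho_\Lambda\simeq\rho_\Lambda^i$.

For $\mu>0$, note that the last bracket is positive for all $\rho_\Lambda>\rho_\Lambda^i$ if $\rho_\Lambda^i<0$, and for all $\rho_\Lambda<\rho_\Lambda^i-\rho_*$ if $\rho_\Lambda^i>0$. These initial values are driven to $\rho_*$ as long as the universe expands. The deviation eventually falls like $a^{-12(1+\epsilon)/\mu}$, faster than radiation.

With $\rho_\Lambda=\rho_*$, Eq. (1) gives $\rho_X\propto a^{-3}$. The relaxed background is therefore exactly that of ΛCDM, including both transitions.

### 3.2 Phase transitions

For arbitrary homogeneous visible matter, Eq. (4) states that

$$d\big[a^3(R+(3-\mu)\rho_X)\big]=f\,d(a^3). \tag{8}$$

For $\mu=0$ we have $R+3\rho_X=4(\rho_X+\rho_\Lambda)+\tau$, and the Friedmann equation becomes

$$3H^2=\frac34(\rho_v+p_v)+\frac{C}{a^3}+\frac1{4a^3}\int f\,d(a^3). \tag{9}$$

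Here $\rho_v$ and $p_v$ are the visible density and pressure, and $C$ is a constant. The function $f=\beta/(\rho_\Lambda-\rho_\Lambda^i)$ remains of order $\rho_*$ as long as $\rho_\Lambda-\rho_\Lambda^i$ remains of order $\rho_\Lambda^i$. Since a vacuum energy does not contribute to $\rho_v+p_v$, it is screened even when it changes with time.

A dependence on $\rho_v+p_v$ also occurs in Ref. [12]. In our case the missing quarter of the baryon density is contained in $C$, so radiation and dust gravitate with the same strength.

The density $\rho_X$ may become negative during a phase transition or a mass threshold. From now on we consider the relaxed background after these events, with $\rho_X>0$.

## 4 Perturbations

### 4.1 Perturbations in the gravitational sector

We use the Newtonian gauge with $g_{00}=1+2\Psi$ and $g_{ij}=-a^2(1+2\Phi)\delta_{ij}$. Primes denote derivatives with respect to the conformal time $\eta$, and $\mathcal H=aH$. Species $n$ has the peculiar velocity $-\nabla V_n$. In Fourier space the Einstein equations are [19]

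$$k^2\Phi+3\mathcal H(\Phi'-\mathcal H\Psi)=\tfrac12a^2\delta\rho, \tag{10}$$

$$\Phi'-\mathcal H\Psi=-\tfrac12a^2\sum_n(\rho_n+p_n)V_n, \tag{11}$$

$$k^2(\Phi+\Psi)=-4a^2(\rho_\gamma\Theta_2+\rho_\nu N_2), \tag{12}$$

$$\Phi''+\mathcal H(2\Phi'-\Psi')-(2\mathcal H'+\mathcal H^2)\Psi+\tfrac13k^2(\Phi+\Psi)=-\tfrac12a^2\delta p . \tag{13}$$

Here $\rho$ and $p$ are the total density and pressure, and $\Theta_\ell$, $N_\ell$ are the photon and neutrino temperature multipoles.

### 4.2 Perturbations of baryons and radiation

The visible sector obeys the standard equations [19]. Let $\kappa(\eta)>0$ be the conformal Thomson rate, which we take to be smooth, and let $\Gamma=4\rho_\gamma\kappa/(3\rho_b)$. With $\delta\rho_\gamma=4\rho_\gamma\Theta_0$ and $V_\gamma=3\Theta_1/k$, they read

$$\delta_b'=-k^2V_b-3\Phi',\qquad V_b'=-\mathcal HV_b+\Psi+\Gamma(V_\gamma-V_b), \tag{14}$$

$$\Theta_\ell'=\frac{k}{2\ell+1}\big[\ell\Theta_{\ell-1}-(\ell+1)\Theta_{\ell+1}\big]+Q_\ell, \tag{15}$$

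$$Q_0=-\Phi',\qquad Q_1=\frac k3\big[\Psi+\kappa(V_b-V_\gamma)\big],\qquad Q_{\ell\ge2}=-\kappa\Big(\Theta_\ell-\frac{\delta_{\ell2}}{10}\Pi\Big). \tag{16}$$

The polarisation multipoles $P_\ell$ obey Eq. (15) with $Q_\ell=-\kappa[P_\ell-\frac12\Pi(\delta_{\ell0}+\frac15\delta_{\ell2})]$, where $\Pi=\Theta_2+P_0+P_2$. The $N_\ell$ obey Eqs. (15, 16) with $\kappa=0$.

We measure multipoles in the norm $\sum(2\ell+1)|\Theta_\ell|^2$. In this norm the streaming term of Eq. (15) is $k$ times a bounded antisymmetric operator.

### 4.3 Curvature-dependent CC term

We first explain why $f$ has to be changed. Let $f$ be a function of the undifferentiated Riemann tensor. By isotropy of the background, $\delta f$ contains only the rotational scalars in the Riemann tensor, which are $G^0{}_0$ and $G^i{}_i$. Hence $\delta f=f_\rho\,\delta\rho+f_p\,\delta p$.

In the limit $|\rho_\Lambda^i|\to\infty$ at fixed $\beta/\rho_\Lambda^i$, also used in Ref. [5], Eq. (2) becomes $f=\text{const}$. For $f_p\ne0$ this forces $\delta p=c_s^2\delta\rho$ with $c_s^2=\dot p/\dot\rho$, whatever the matter content. Neglecting anisotropic stress as in Ref. [5], Eqs. (10) and (13) give the equation of a single adiabatic fluid [20],

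$$\ddot\Phi+(4+3c_s^2)H\dot\Phi+\Big[2\dot H+3(1+c_s^2)H^2+c_s^2\frac{k^2}{a^2}\Big]\Phi=0 . \tag{17}$$

This holds in the transitions too. The radiation, matter and de Sitter equations of Ref. [5] are the cases $c_s^2=\frac13,\,0,\,\frac13$.

Once the $y$ term is negligible, $f_{\rm old}=\text{const}$ means $H^2=K(1-q)/[(1-2q)(2-q)]$ for a constant $K$. Differentiating $\rho=3H^2$ and $p=(2q-1)H^2$ with respect to $q$, we obtain

$$c_s^2=\frac{(1-2q)^2}{3(2q^2-4q+3)} . \tag{18}$$

Setting $q=\frac12$, as in Ref. [5], removes the term $c_s^2k^2$, which is legitimate only for $k\ll aH/c_s$. Already $q=0.4$ gives $c_s\approx0.09$, and the present value $q=-0.6$ used in Ref. [2] gives $c_s\approx0.5$. Thus the potential oscillates today on all scales well inside the horizon. The same effect is known from unified dark matter models [21].

Adjusting $f$ to give the exact ΛCDM background does not help. Deep in the matter era one then has $c_s^2=4a_{eq}/(9a)$ and $(aH)^2=k_{eq}^2a_{eq}/(2a)$, where $k_{eq}=a_{eq}H_{eq}$. To leading order, Eq. (17) is solved by $\Phi\propto a^s$ with
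$$s^2+\tfrac52s+\tfrac89(k/k_{eq})^2=0 .$$
For $k>1.33\,k_{eq}$ we have $\mathrm{Re}\,s=-\frac54$, so the total density contrast decays like $a^{-1/4}$.

### 4.4 Varying CC term and conservation equations

We return to Eq. (4) and perturb around $\rho_\Lambda=\rho_*$. Eq. (2) gives $\delta f=-4\epsilon\,\delta\rho_\Lambda$. Baryon conservation and Eq. (1) give, to first order,

$$\nabla_a(\rho_bu^a)=\frac{\rho_bk^2}{a}(V_X-V_b),\qquad \nabla_a(\rho_XA^a)=-\frac{k^2}{a^2}\delta\rho_\Lambda .$$

Inserting these expressions in Eq. (5), we find

$$\frac{\mu}{12\mathcal H}\delta\rho_\Lambda'+\Big(1+\epsilon+\frac{\lambda^2k^2}{\mathcal H^2}\Big)\delta\rho_\Lambda=\frac{\rho_bk^2}{12\mathcal H}(V_b-V_X). \tag{19}$$

No expansion in $1/\rho_\Lambda^i$ has been made. In terms of $\Delta:=(\delta\rho_X+\delta\rho_\Lambda)/\rho_X$, the conservation equations (1) become

$$\Delta'=-k^2V_X-3\Phi'+3\mathcal H\frac{\delta\rho_\Lambda}{\rho_X},\qquad V_X'=-\mathcal HV_X+\Psi-\frac{\delta\rho_\Lambda}{\rho_X}. \tag{20}$$

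Eqs. (10–12) and (14–16) have their ΛCDM form, with $\Delta$ as the dark matter contrast. Only the last terms of the two equations (20) are new.

For $\mu=0$ the new force is explicit,

$$-\frac{\delta\rho_\Lambda}{\rho_X}=\frac{\sigma\,\lambda^2k^2}{\lambda^2k^2+(1+\epsilon)\mathcal H^2}\,\mathcal H(V_X-V_b),\qquad \sigma:=\frac{\rho_b}{12\lambda^2\rho_X}\approx\frac{0.016}{\lambda^2}, \tag{21}$$

where we used $\rho_b/\rho_X\approx0.19$. Its rate is at most $\sigma\mathcal H$ on every scale. Without the $\lambda$ term the rate would grow like $k^2$ and cause a short-distance instability.

### 4.5 Evolution of the perturbations

#### 4.5.1 Initial conditions

For each $k>0$, Eqs. (11, 12), (14–16) and (19, 20) form a linear differential equation with bounded coefficients. It has a unique solution for given initial data. Since the total energy-momentum tensor is conserved, the Bianchi identity implies Eq. (13) and propagates the constraint (10).

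The constraint is the same as in ΛCDM, so every ΛCDM initial state, adiabatic or not, is admissible. For $\mu>0$ we add the condition $\delta\rho_\Lambda=0$ at the initial time.

#### 4.5.2 Comparison with ΛCDM in all eras

Fix an interval $[\eta_1,\eta_2]$ on which $a$ is positive and finite, and choose comoving units with $\mathcal H(\eta_1)=1$. The interval may contain equality, recombination and the onset of acceleration. Below, "bounded" means bounded by $\|Y\|$ times a constant depending only on the ΛCDM background on this interval.

For $k\le1$ we collect the variables in

$$Y=\Big(\Phi,\ \Delta,\ \delta_b,\ V_X,\ V_b,\ \frac{\Theta_\ell}{k^{\min(\ell,2)}},\ \frac{N_\ell}{k^{\min(\ell,2)}},\ \frac{P_\ell}{k^2}\Big). \tag{22}$$

Then $\Psi$ is bounded by Eq. (12), and $\Phi'$ by Eq. (11). After this rescaling, Eqs. (14–16) and the ΛCDM part of Eq. (20) contain no negative power of $k$. All their right-hand sides are therefore bounded.

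For $k>1$ we use

$$Y=\big(\Delta,\ \delta_b,\ k^2V_X,\ \xi,\ \Theta_\ell,\ N_\ell,\ P_\ell\big),\qquad \xi:=k^2V_b+3\Gamma\Theta_0 . \tag{23}$$

Eqs. (10) and (11) give $k^2\Phi=\frac12a^2[\delta\rho+3\mathcal H\sum(\rho_n+p_n)V_n]$, which is bounded. So are $k^2\Psi$ and $k\Phi'$, by Eqs. (12) and (11), and hence all the sources $Q_\ell$. The variable $\xi$ is chosen to cancel the unbounded term $3\Gamma k\Theta_1$ in the baryon equation:

$$\xi'=-(\mathcal H+\Gamma)k^2V_b+k^2\Psi+3\Gamma'\Theta_0-3\Gamma\Phi' . \tag{24}$$

The only unbounded terms left in the ΛCDM equations are those describing free streaming.

In both cases the system has the form

$$Y'=(kS+B)Y+F . \tag{25}$$

Here $S$ is antisymmetric (we put $S=0$ for $k\le1$), $\|B\|\le b$ independently of $k$, and $F$ consists of the $\delta\rho_\Lambda$ terms in Eq. (20). The ΛCDM model is the case $F=0$. As $S$ does not change the norm, the ΛCDM propagator between any two times of the interval is bounded by a number $M\le e^{b(\eta_2-\eta_1)}$, independent of $k$.

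It remains to estimate $F$. Eq. (19) implies, for almost all $\eta$,

$$\mu|\delta\rho_\Lambda|'+12\Big[(1+\epsilon)\mathcal H+\frac{\lambda^2k^2}{\mathcal H}\Big]|\delta\rho_\Lambda|\le\rho_bk^2|V_b-V_X| .$$

We integrate from $\eta_1$, drop non-negative terms on the left and divide by $k^2$:

$$\int_{\eta_1}^\eta\frac{|\delta\rho_\Lambda|}{\mathcal H}\le\frac1{12\lambda^2}\int_{\eta_1}^\eta\rho_b|V_b-V_X| . \tag{26}$$

Now $\|F\|$ is at most a constant times $\max(1,k^2)|\delta\rho_\Lambda|$, while $\max(1,k^2)|V_b-V_X|$ is bounded. Consequently $\int\|F\|\le c\lambda^{-2}\int\|Y\|$, with $c$ independent of $k$.

Let $Y_0$ be the ΛCDM solution with the same initial data. Variation of constants gives

$$\|Y-Y_0\|\le\frac{Mc}{\lambda^2}\int_{\eta_1}^\eta\|Y\|,\qquad \|Y_0\|\le M\|Y(\eta_1)\| .$$

By Grönwall's inequality, $\|Y\|\le M\|Y(\eta_1)\|\,e^{Mc(\eta-\eta_1)/\lambda^2}$, and therefore

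$$\boxed{\ \|Y(\eta)-Y_0(\eta)\|\le M\Big(e^{Mc(\eta-\eta_1)/\lambda^2}-1\Big)\|Y(\eta_1)\|\ } \tag{27}$$

The potentials are the same bounded functions of $Y$ in both models, so they obey a bound of the same form.

*All densities, velocities, multipoles and potentials thus agree with ΛCDM up to $\mathcal O(\lambda^{-2})$ in the norms (22, 23). At fixed $\rho_*$, the constants are independent of $k$, $\mu$ and $\rho_\Lambda^i$.*

For adiabatic modes starting outside the horizon, $\|Y(\eta_1)\|$ is of the order of the primordial potential. We have not optimised $M$ and $c$, which depend on the interval.

#### 4.5.3 Matter and de Sitter eras

Once the Thomson drag can be neglected, we can give explicit constants that hold into the infinite future. With $x:=a(V_X-V_b)$ and $z:=a\,\delta\rho_\Lambda/\rho_X$, Eqs. (14), (19) and (20) give the closed system

$$x'=-z,\qquad \mu z'=-[12(1+\epsilon)-4\mu]\mathcal Hz-12\lambda^2k^2\Big(\frac z{\mathcal H}+\sigma x\Big). \tag{28}$$

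Define $L:=|x|+\mu\mathcal H|z|/(12\lambda^2k^2)$. Using $\mathcal H'=-q\mathcal H^2$, we find

$$L'\le\sigma\mathcal H|x|-\frac{12(1+\epsilon)-4\mu+\mu q}{12\lambda^2k^2}\,\mathcal H^2|z|\le\sigma\mathcal HL .$$

The last step uses $q\ge-1$ and $5\mu\le12(1+\epsilon)$. Starting from any later scale factor $a_d$ without drag, we obtain

$$|V_X-V_b|\le\frac{L(a_d)}{a_d}\Big(\frac a{a_d}\Big)^{-1+\sigma}\qquad\text{for all }k. \tag{29}$$

The relative velocity therefore decays if $\sigma<1$, which requires only $\lambda\gtrsim0.13$.

When radiation is negligible too, define the comoving density contrast $D$ by $k^2\Phi=\frac12a^2\rho_mD$, where $\rho_m=\rho_X+\rho_b$. Eq. (13) with $\delta p=-\delta\rho_\Lambda$ becomes

$$\ddot D+2H\dot D-\tfrac12\rho_mD=\frac{k^2\delta\rho_\Lambda}{a^2\rho_m}. \tag{30}$$

The source is fixed by Eq. (28) and does not depend on $D$. Hence no Jeans length appears, and the ΛCDM growing mode with $V_b=V_X$ is an exact solution for all $k$ and $\lambda$.

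### 4.6 Obstruction to exact agreement

One might hope to remove the error in Eq. (27) by a better choice of $f$, or by adding fields. We now show that this is impossible under general conditions.

#### 4.6.1 Freedom of the gravitational potentials

We need the following property of ΛCDM. *For any $k>0$, any time $\eta_0$ and any $J$, the derivatives of $\Phi$ and $\Psi$ at $\eta_0$ up to order $J$ can be prescribed arbitrarily.*

To prove it, take polynomials $\Phi,\Psi$ with the prescribed derivatives and solve Eq. (20) with $\delta\rho_\Lambda=0$. Eqs. (10–13) then define the visible density, momentum, anisotropic stress and pressure. These are conserved by the Bianchi identity. We distribute them among the species as follows.

1. Set $\rho_b\delta_b=\delta\rho_v-3\delta p_v$.
2. Solve the first of Eqs. (14) for $V_b$ and the second for $V_\gamma$. This uses $k\ne0$ and $\Gamma\ne0$.
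3. Integrate the $\ell=0$ photon equation for $\Theta_0$, and solve the $\ell=1$ equation for $\Theta_2$.
4. Choose $N_0,N_1,N_2$ to make up the visible pressure, momentum and anisotropic stress. The density then matches by step 1. The $\ell=0,1$ neutrino equations hold because both the visible total and the baryon-photon system are conserved.
5. Solve the polarisation hierarchy with vanishing data. For $\ell\ge2$, solve the $\ell$-th equations for $\Theta_{\ell+1}$ and $N_{\ell+1}$.

All equations are now satisfied, but the multipoles need not have a finite norm. We therefore keep their values at $\eta_0$ for $\ell\le J+2$, set the others to zero, and evolve these data. Each time derivative raises the multipole index by at most one. The resulting solution thus has the same derivatives of $\Phi$ and $\Psi$ up to order $J$, as claimed.

#### 4.6.2 Consequence for self-tuning

Consider any theory with a ΛCDM background in which visible matter couples only to the metric. We collect all other terms of its gravitational equations in a dark tensor. Let $r$ denote the scalar perturbations of this tensor minus those of ordinary dark matter in the same potentials $h=(\Phi,\Psi)$.

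We call the theory *regular* if, for given $h$,

$$\chi'=\mathsf A\chi+\mathsf Bh,\qquad r=\mathsf C\chi+\sum_{j=0}^m\mathsf D_j\,\partial_\eta^jh . \tag{31}$$

Here $\chi$ has finitely many components, including those of the comparison dark matter. The matrices must be analytic in $\eta$ and continuous in $(\eta,k)$ down to $k=0$. Time derivatives of $h$ in the first equation can be absorbed in $\chi$. Our model is regular, and so are analytic scalar-tensor theories with a non-degenerate scalar field equation.

Suppose that, for all small $k>0$, every ΛCDM perturbation extends to a solution of the theory. The Einstein equations then imply $r=0$ on these solutions.

Fix such a $k$ and write $r=r_0+\mathcal Rh$. Here $r_0$ is generated by $\chi(\eta_0)$ with $h=0$, and $\mathcal Rh$ is the response for $\chi(\eta_0)=0$. The possible $r_0$ form a finite-dimensional space of analytic functions. Hence there is a $J_0$ such that $r_0\equiv0$ whenever its derivatives at $\eta_0$ vanish up to order $J_0$.

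Let $h$ be a polynomial whose derivatives at $\eta_0$ vanish up to order $J_0+m$. Those of $\mathcal Rh$ then vanish up to order $J_0$. For any $J\ge J_0$, Sec. 4.6.1 provides a ΛCDM solution whose potentials agree with $h$ up to order $J+m$. It has $r=0$, so $\mathcal Rh$ agrees with some $-r_0$ up to order $J$. By the choice of $J_0$, this $r_0$ is zero. Since $J$ is arbitrary and $\mathcal Rh$ is analytic, $\mathcal Rh\equiv0$.

Next let $h$ be smooth and vanish for $\eta\le\eta_0$. On any compact interval we approximate $\partial_\eta^{J_0+m+1}h$ uniformly by polynomials and integrate, which shows that $\mathcal Rh=0$ again. By continuity this remains true at $k=0$.

Finally, let a weak homogeneous phase transition change the visible vacuum energy after $\eta_0$. Its solution in General Relativity is a perturbation with $k=0$ that vanishes for $\eta\le\eta_0$. Since $\mathcal Rh=0$, it also solves the modified theory.

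*A regular theory with exactly the ΛCDM linear perturbations therefore does not screen changes of the vacuum energy. To first order, they gravitate as in General Relativity at all later times.*

In particular, the difference bounded in Eq. (27) can be made arbitrarily small, but it cannot vanish identically. Unimodular gravity and sequestering escape the argument because their constraints are not regular at $k=0$.

### 4.7 Perturbations of higher order

Another way out is to let $f$ depend on the visible sector. The baryon four-velocity $w^a$ suffices, and it carries no information about the vacuum energy or the baryon mass. We define

$$f_b=\frac{\nabla_a[(R-\rho_X)w^a]+(4-\mu)\,w_a\nabla_c(\rho_Xu^au^c)}{\nabla_aw^a}-\frac{4\lambda^2}{H_u^2}\nabla_a(\rho_XA^a). \tag{32}$$

This reduces to Eq. (4) for $w^a=u^a$, so Sec. 3 is unchanged. We now use the exact relations $R-\rho_X=4\rho_\Lambda+\rho_b$, $\nabla_a(\rho_bw^a)=0$ and $\nabla_c(\rho_Xu^au^c)=-\nabla^a\rho_\Lambda$. They give

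$$f_b=4\rho_\Lambda+\mu\frac{w^a\nabla_a\rho_\Lambda}{\nabla_aw^a}-\frac{4\lambda^2}{H_u^2}\nabla_a(\rho_XA^a), \tag{33}$$

without any assumption of symmetry or smallness.

If $\rho_\Lambda=\rho_*$ and $A^a=0$, then $f_b=4\rho_*$ and Eq. (2) holds. Thus every smooth nonlinear ΛCDM solution with vacuum energy $\rho_*$ solves the model. Where an expansion rate vanishes, Eq. (2) is understood with its denominators cleared.

Conversely, consider the lowest order of perturbation theory at which $\rho_\Lambda$ could differ from $\rho_*$. The difference obeys Eq. (19) with zero right-hand side. It vanishes for $\mu=0$, and for $\mu>0$ it vanishes if it does so initially. By induction $\rho_\Lambda=\rho_*$ at every order, and Eq. (1) makes X conserved and geodesic.

*With $f_b$, the perturbations coincide with those of ΛCDM to all orders.*

For $\mu=\lambda=0$ no expansion is needed. Then $f_b=4\rho_\Lambda$ wherever $\nabla_aw^a\neq0$, so the relaxed branch is exactly ΛCDM there.

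For the matter content of Ref. [5], namely X and radiation, we have $\tau=0$. Eq. (5) then has the form (33), and the agreement to all orders holds already for the function (4).

### 4.8 Vector and tensor perturbations

Vector and tensor modes cannot perturb a scalar at linear order around an isotropic background. They leave $f$, $f_b$ and $\rho_\Lambda$ unchanged, and therefore obey the ΛCDM equations for all values of the parameters.

## 5 Conclusions

We have studied how closely the perturbations of a CC relaxation model can follow ΛCDM. A relaxation function of the undifferentiated curvature makes the total pressure adiabatic. In the model of Refs. [2, 5] this gives $c_s\approx0.5$ today and ends the growth of small-scale structure.

The function (4) avoids this problem in the same framework and without fine-tuning. Its relaxed background is exactly ΛCDM, and its Einstein–Boltzmann perturbations agree with ΛCDM up to $\mathcal O(\lambda^{-2})$ uniformly in $k$. The remaining effect is a weak force on dark matter, driven by its velocity relative to the baryons. Some deviation is unavoidable in any regular metric theory that screens the vacuum. It disappears to all orders once the baryon velocity is admitted.

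Several questions remain open. Like the original model, ours is defined by field equations and not by an action, and $\beta$ must have a suitable sign and magnitude. The smoothing term acts instantaneously in the X frame, and we have not studied the nonlinear Cauchy problem in its presence. Baryon pressure and neutrino masses would add sources to Eq. (19). These effects, and the perturbations during phase transitions, require a separate analysis.
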